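\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\para}{\medskip\noindent\refstepcounter{theorem}{\bf\thetheorem} --- }
\newcommand{\prf}{\noindent{\em Proof}. }
\newcommand{\qed}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}\newcommand{\m}{\mathfrak m}
\newcommand{\Aut}{\operatorname{Aut}}\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Kum}{\mathrm{Kum}}
\newcommand{\sca}[2]{\langle #1,#2\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
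\noindent{\Large\bf Subvarieties of General Hyperk\"ahler Manifolds of Known Type}

\bigskip\bigskip

A general compact hyperk\"ahler manifold has no curves and no divisors, but it
may have subvarieties of even dimension. These persist in every deformation,
and their normalizations are again hyperk\"ahler. They are called
\emph{absolutely trianalytic}. Since examples of compact hyperk\"ahler
manifolds are scarce, it is natural to look for new ones among the subvarieties
of the known ones. This paper carries out that search.

The known deformation types are $K3^{[n]}$, the generalized Kummer type
$\Kum_n$, and O'Grady's types OG6 and OG10. Verbitsky \cite{V98} proved in 1998
that a general manifold of type $K3^{[n]}$ has no proper subvarieties. In the
same year Kaledin and Verbitsky \cite{KV} took up the Kummer type. They
observed that fixed loci of involutions give subvarieties in every deformation,
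and they showed that any absolutely trianalytic subvariety of a generalized
Kummer variety of a general torus is birational to the quotient of a torus by a
Weyl group. By Ginzburg and Kaledin \cite{GK} only the types $A$, $B$, $C$ can
occur, and Kurnosov \cite{Ku} excluded tori. Which quotients really occur, and
how they are embedded, remained open (cf.\ \cite[Sect.\ 1]{CDV}). Our first
result completes the classification (Theorem \ref{kummer}).

\begin{itemize}
\item The subvarieties of a general manifold of type $\Kum_n$ are exactly the
components of the fixed loci of groups of automorphisms acting trivially on
$H^2$. In particular, they are smooth and finite in number, and each is of type
$\Kum_k$ or $K3^{[k]}$.
\end{itemize}

For O'Grady's manifolds, Soldatenkov and Verbitsky \cite{SV} excluded tori.
They also showed that a proper subvariety of a general manifold of type OG10
would have dimension six or eight and would belong to a new deformation type.
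The recent bound $b_2\leq23$ for sixfolds \cite{FWWZ} rules out dimension six.
Without using that bound we prove (Theorems \ref{og10} and \ref{og6}):

\begin{itemize}
\item A general manifold of type OG10 has no proper subvarieties of positive
dimension.
\item In a general manifold of type OG6, the normalization of any proper
subvariety of positive dimension is a K3 surface.
\end{itemize}

Such K3 surfaces exist \cite{MW}. We do not determine whether all of them are
fixed by automorphisms. This does not affect the answer to the question we
started with (Corollary \ref{nonew}):

\begin{itemize}
\item No new deformation type occurs among the normalizations of absolutely
trianalytic subvarieties of the known hyperk\"ahler manifolds.
\end{itemize}

In all cases we move the subvariety along twistor lines to a manifold with an
exceptional divisor and compute the square of that divisor on it. This strategy
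goes back to \cite{V98}, and the description of subvarieties of generalized
Kummer varieties by subtori is that of \cite{KV}. The new point in the Kummer
case is that the computation turns out to be the equality case of a
Cauchy--Schwarz inequality. This gives equations that can be solved completely.

Sect.\ \ref{prel} collects the known results that we use, and
Sect.\ \ref{examples} describes the fixed loci in generalized Kummer varieties.
Sect.\ \ref{moving} reduces the classification to families of fat points moving
linearly on a torus. The inequality is proved in Sect.\ \ref{inequality} and its
equality case is solved in Sect.\ \ref{classification}.
Sect.\ \ref{ogrady}, which depends only on Sect.\ \ref{prel}, treats O'Grady's
manifolds. Two remaining questions are stated in Sect.\ \ref{remarks}.

\section{Preliminaries}\label{prel}

\para Throughout, $X$ is an \emph{irreducible symplectic manifold}: a simply
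connected compact K\"ahler manifold whose holomorphic two-forms are the
multiples of a symplectic form $\sigma$. We write $q$ for the
Beauville--Bogomolov form on $H^2(X,\Z)$ and $\Aut_0(X)$ for the finite group of
automorphisms acting trivially on $H^2(X,\Z)$. For the basic theory see
\cite{Be,H99}. For $n\geq2$ the types $K3^{[n]}$, $\Kum_n$, OG6, OG10 have
$b_2=23$, $7$, $8$, $24$. A \emph{subvariety} is an irreducible closed analytic
subset of positive dimension.

\para\label{general}Let $H$ be a rational Hodge structure of weight two and
rank at least three, with $h^{2,0}=1$ and with a compatible non-degenerate
quadratic form $q$. We call $H$ \emph{general} if all Hodge classes in its
tensor algebra are invariant under $\mathrm{SO}(q)$. Then $H$ is irreducible,
its Hodge endomorphisms are scalars, and any homogeneous polynomial on $H$ that
is a Hodge class is a multiple of a power of $q$. The manifold $X$ is
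\emph{general} if $H^2(X,\Q)$ is. This holds outside a countable union of proper
analytic subsets of the deformation space.

\para\label{at}A subvariety $Z\subset X$ is \emph{absolutely trianalytic} if it
has even dimension $2k$ and there is a constant $c>0$ with
\begin{equation}\label{fujiki}
\int_Z\beta^{2k}=c\,q(\beta)^k\qquad\text{for all }\beta\in H^2(X,\R).
\end{equation}
By \ref{general}, every subvariety of a general $X$ has this property.

Choose a hyperk\"ahler metric on $X$, with complex structures $J\in S^2$ and
K\"ahler forms $\omega_J$. Since $q(\omega_J)$ does not depend on $J$,
(\ref{fujiki}) gives $\int_Z\omega_J^{2k}=(2k)!\operatorname{vol}(Z)$ for all
$J$. This is equality in Wirtinger's inequality, so $Z$ is complex analytic for
every $J$ \cite{V95}. Conversely, a subvariety with this property for all
hyperk\"ahler metrics satisfies (\ref{fujiki}) \cite[Sect.\ 1.3]{SV}. Thus our
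definition agrees with that of \cite{SV}.

\para\label{normal}Let $Z\subset X$ be absolutely trianalytic. By Verbitsky's
desingularization theorem \cite{V99}, the normalization $\tilde Z$ is smooth,
the map $\nu:\tilde Z\to X$ is an immersion, and any hyperk\"ahler structure on
$X$ induces one on $\tilde Z$. In particular $\nu^*\sigma$ is symplectic. As $q$
is non-degenerate, (\ref{fujiki}) shows that $\nu^*$ is injective on $H^2$.
Hence $b_2(\tilde Z)\geq b_2(X)$, as observed in \cite{SV}.

\begin{proposition}[cf.\ {\cite[Sect.\ 1.1]{SV}}]\label{transport}---
If $X$ and $X'$ are deformation equivalent, there is a diffeomorphism $X\to X'$
that identifies $\Aut_0(X)$ with $\Aut_0(X')$ and induces a bijection between
absolutely trianalytic subvarieties. Corresponding subvarieties have deformation
equivalent normalizations.
\end{proposition}

\prf The two manifolds are joined by a chain of twistor lines \cite{V96}, so we
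may assume that they are two complex structures of one hyperk\"ahler metric. By
\ref{at} and \ref{normal}, an absolutely trianalytic subvariety of $X$ is a
subvariety of $X'$, and the normalizations lie in one twistor family. Condition
(\ref{fujiki}) is topological. An element of $\Aut_0(X)$ preserves $\sigma$ and
the Ricci-flat metric in the given class, hence all $J\in S^2$.\qed

\para\label{quoted}We will use three more results.
\begin{itemize}
\item[{\it i)}] An irreducible symplectic manifold without effective divisors is
not covered by proper subvarieties \cite[Cor.\ 2.6]{COP}.
\item[{\it ii)}] Let $W$ be a subvariety of a complex torus and $B$ the identity
component of its stabilizer. Then $W/B$ is a point or of general type, and it
generates a translate of an abelian variety \cite[Sect.\ 10]{U}.
\item[{\it iii)}] Bimeromorphic irreducible symplectic manifolds are deformation
equivalent (\cite[Thm.\ 4.6]{H99} in the projective case,
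\cite[Thm.\ 2.5]{H03} in general).
\end{itemize}

\section{Examples}\label{examples}

\para\label{kummernot}Let $A$ be a two-dimensional complex torus and
$N=n+1\geq3$. The generalized Kummer variety $K=K_n(A)$ is the fibre over $0$ of
the summation map $A^{[N]}\to A$. A class $\omega\in H^2(A,\R)$ defines a class
$\tilde\omega\in H^2(K,\R)$, pulled back from the symmetric product, that
corresponds to $\sum\mathrm{pr}_i^*\omega$ on $A^N$. Let $\cO^{[N]}$ be the
tautological bundle and $\delta=-c_1(\cO^{[N]})$. These classes span
$H^2(K,\R)$, and (see \cite{Be,R})
$$q(\tilde\omega+t\delta)=(\omega^2)-2Nt^2 .$$
If an automorphism $z\mapsto\pm z+u$ of $A$ fixes some point of $K$, then
$Nu=0$. It therefore preserves $K$ and defines an element of $\Aut_0(K)$.

The \emph{fat point of order $h\geq1$} at $z\in A$ is the subscheme defined by
$\m_z^h$. Its length is $h(h+1)/2$. Fixed loci in $K$ have been studied in
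detail, e.g.\ in \cite{KMO}. We need two kinds of components.

\para\label{exA}Let $G\subset A$ be a finite subgroup and let $\xi\in K$ be the
union of $k+1\geq2$ distinct $G$-orbits. {\it Then the component of $K^G$
through $\xi$ is isomorphic to $K_k(A/G)$.}

Indeed, $G$-invariant subschemes of length $N$ are pull-backs of subschemes of
$A/G$ of length $k+1$. The sum of the pull-back is obtained from the sum in
$A/G$ by an isogeny $A/G\to A$ followed by a translation.

\para\label{exB}Let $\Gamma$ be generated by a finite subgroup $G\subset A$ and
an involution $z\mapsto u-z$. Let $\xi\in K$ be a $\Gamma$-invariant subscheme
consisting of $k\geq1$ reduced free orbits and of fat points at some points with
non-trivial stabilizer. {\it Then the component of $K^\Gamma$ through $\xi$ is
irreducible symplectic of type $K3^{[k]}$.}

Indeed, a non-trivial stabilizer acts by $\pm1$. The tangent space of the
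Hilbert scheme at a fat point is $\Hom(\m^h,\cO/\m^h)$, of dimension $h(h+1)$.
So it equals its subspace $\Hom_\C(\m^h/\m^{h+1},\m^{h-1}/\m^h)$, on which $-1$
acts by $-1$. The invariant deformations of $\xi$ are therefore obtained by
moving the free orbits, and these stay in $K$. The component is thus a
symplectic submanifold bimeromorphic to $\Sym^k(A/\Gamma)$. Since $A/\Gamma$ is
a singular Kummer surface, \ref{quoted}\,{\it iii)} applies.

\section{Moving Points}\label{moving}

From now until the end of Sect.\ \ref{classification}, the torus $A$ has
algebraic dimension zero and $\operatorname{End}(A)=\Z$. Then no subquotient of
$A^s$ of positive dimension is an abelian variety. By \ref{quoted}\,{\it ii)},
every subvariety of $A^s$ is a translate of a subtorus, and every subtorus has
the form $A\otimes M$ for a primitive sublattice $M\subset\Z^s$.

\para\label{config}A \emph{configuration of rank $k\geq1$} consists of a lattice
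$M$ of rank $k$, pairwise distinct maps
$$p_i:T:=A\otimes M\to A,\qquad p_i(x)=\lambda_i(x)+t_i\qquad(i=1,\dots,s),$$
and subschemes $\eta_i\subset A$ of length $l_i\geq 1$ supported at $0$. Here
$t_i\in A$, and the \emph{slopes} $\lambda_i\in M^\vee$ span $M^\vee_\Q$. We
require $\sum l_i=N$ and $\sum l_ip_i=0$. Where the $p_i(x)$ are distinct, put
$$\varphi(x)=\coprod_i\,(p_i(x)+\eta_i)\in K .$$
This is a generically finite meromorphic map from $T$ to $K$. Its image is a
subvariety of dimension $2k$.

\begin{lemma}\label{image}---
Every absolutely trianalytic subvariety $Z\subset K$ is the image of a
configuration.
\end{lemma}

\prf Let $\dim Z=2k$. By (\ref{fujiki}), $\int_Z\tilde\omega^{2k}\ne0$ for a
K\"ahler class $\omega$ on $A$. So the Hilbert--Chow map is generically finite
on $Z$. Write the cycle of a generic point of $Z$ as $\sum_{i=1}^sl_i[p_i]$ with
distinct $p_i$. Then the image of $Z$ in the symmetric product is the image of a
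$2k$-dimensional subvariety of $A^s$. This subvariety is a translate of some
$T=A\otimes M$, which gives the maps $p_i$.

Let $H_i$ be the punctual Hilbert scheme of length $l_i$ at $0\in A$. The set of
all $(x,(\eta_i),\xi)\in T\times\prod H_i\times Z$ with
$p_i(x)+\eta_i\subset\xi$ for all $i$ is a compact analytic set. It has a
component that is surjective and generically finite over both $T$ and $Z$. Like
$T$, this component has algebraic dimension zero. As the $H_i$ are projective,
the $\eta_i$ are constant on it.\qed

\begin{lemma}\label{fat}---
Let $Z\subset K$ be an absolutely trianalytic subvariety, given by a
configuration. Assume that all absolutely trianalytic subvarieties of larger
dimension have irreducible symplectic normalizations. Then all $\eta_i$ are fat
points.
\end{lemma}

\prf The group $\GL_2(\C)$ acts on subschemes supported at $0$ through flat
coordinates, and the invariant subschemes are the fat points. Replacing every
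$\eta_i$ by $\gamma\eta_i$, $\gamma\in\GL_2(\C)$, gives a configuration with map
$\varphi_\gamma$ and image $Z_\gamma$.

Let $x_0\in T$. Use flat coordinates on $T$ centred at $x_0$, and on $A$ centred
at each of the points $p_i(x_0)$. In these coordinates
$\varphi_\gamma=\gamma\circ\varphi\circ\gamma^{-1}$ for $\gamma$ close to $1$.
Hence the graphs of the $\varphi_\gamma$ form a continuous family of cycles in
$T\times K$, and their homology class is constant. So all these $Z_\gamma$
satisfy (\ref{fujiki}).

Suppose that some $\eta_i$ is not a fat point. Then uncountably many of the
$Z_\gamma$ are distinct. By Proposition \ref{transport}, a general deformation
$X$ of $K$ contains uncountably many subvarieties of dimension $\dim Z$. The
cycle space of $X$ has countably many components, and they are compact \cite{F}.
Therefore some subvariety $Z'\subset X$ of larger dimension is covered by
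subvarieties of dimension $\dim Z$. By assumption and Proposition
\ref{transport}, the normalization of $Z'$ is irreducible symplectic. It
contains no divisor, because all subvarieties of $X$ have even dimension. This
contradicts \ref{quoted}\,{\it i)}.\qed

\section{An Inequality}\label{inequality}

Fix a configuration of rank $k$ in which each $\eta_i$ is a fat point, of order
$h_i$. For $r\geq0$ put $m_{ir}=\max(h_i-r,0)$, so that $\sum_rm_{ir}=l_i$. The
quadratic form $B=\sum l_i\lambda_i^2$ on $M$ is positive definite. Give
$M^\vee_\R$ the dual scalar product. Then
\begin{equation}\label{trace}
\sum l_i\lambda_i=0,\qquad \sum l_i\sca{\lambda_i}{\rho}^2=|\rho|^2
\ \ \text{for all }\rho,\qquad\sum l_i|\lambda_i|^2=k .
\end{equation}

\para\label{walls}If $\lambda_i\ne\lambda_j$, write $\lambda_i-\lambda_j=b\rho$
with $b\in\Z$ and $\rho\in M^\vee$ primitive. We fix the sign of $\rho$ once for
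each line. The locus $\{p_i=p_j\}$ is the disjoint union of $b^4$ fibres of
$\rho:T\to A$, each connected of codimension two. We call these fibres
\emph{walls}, and $\rho$ their \emph{direction}. By (\ref{trace}) the directions
span $M_\Q^\vee$.

For a wall $v$ of direction $\rho_v$, put
$$a_i=\sca{\lambda_i}{\rho_v}/|\rho_v|^2 ,$$
and write $i\sim j$ if $p_i=p_j$ on $v$. This is an equivalence relation, and we
speak of the \emph{classes at $v$}. If $i\sim j$ and $i\ne j$, then
$\lambda_i-\lambda_j=(a_i-a_j)\rho_v\ne0$. Finally, let
$$c_v=\sum_r\ \sum_{i<j,\ i\sim j}m_{ir}m_{jr}>0 .$$

\begin{lemma}\label{equality}---
If the image $Z$ of the configuration is absolutely trianalytic, then
$\sum_vc_v^2|\rho_v|^4=2Nk$.
\end{lemma}

\prf Let $T'\subset T$ be the complement of the intersections of distinct walls.
Near a point of $v\cap T'$ choose a transversal coordinate $y\in\C^2$ given by
$\rho_v$. Up to a holomorphically varying translation, the part of $\varphi$
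belonging to one class is the union of the fat points of order $h_i$ at the
points $a_iy$. This is $\GL_2(\C)$-equivariant in $y$. Since $\GL_2(\C)$ is
transitive on $\PP^1$, the map $\varphi$ becomes holomorphic on the blow-up of
$y=0$. So there is a smooth modification $\tau:\hat T\to T$, equal over $T'$ to
the blow-up of the walls, on which $\varphi$ is holomorphic.

Restriction to the subschemes $p_i(x)+\eta_i$ gives a homomorphism
$\varphi^*\cO^{[N]}\to\cO_{\hat T}^{\oplus N}$, bijective away from the walls.
Its determinant defines a divisor $D$ with class $\varphi^*\delta$.

To find the multiplicity of $D$ along the exceptional divisor over $v$, restrict
to the curve $y=(t,0)$. In coordinates $(z,w)$ on $A$, the ideal of one class is,
for $t\ne0$,
$$\bigoplus_r\ w^r\prod_i(z-a_it)^{m_{ir}}\,\C[z].$$
The polynomials are monic, so the same formula gives the flat limit at $t=0$.
Hence the monomials $z^ew^r$ with $e<\sum_im_{ir}$ form a frame of this part of
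the tautological bundle. In this frame the restriction map is block diagonal.
The $r$-th block is a confluent Vandermonde matrix, whose determinant is a
non-zero constant times $\prod_{i<j}((a_i-a_j)t)^{m_{ir}m_{jr}}$. The
multiplicity is therefore $c_v$. As $T\setminus T'$ has codimension at least
four,
$$\tau_*(D^2)=-\sum_vc_v^2\,[v].$$

Let $\omega$ be a K\"ahler class on $A$. Then
$\varphi^*\tilde\omega=\tau^*\alpha$, where $\alpha=\sum l_ip_i^*\omega$ is the
K\"ahler class $\omega\otimes B$ on $A\otimes M$. Since $\rho_v$ is primitive,
the restriction of $B$ to $\ker\rho_v\subset M$ has determinant
$|\rho_v|^2\det B$. Thus
$$\int_T\frac{\alpha^{2k}}{(2k)!}=(\det B)^2\Big(\frac{(\omega^2)}2\Big)^k,\qquad
\int_v\frac{\alpha^{2k-2}}{(2k-2)!}=|\rho_v|^4(\det B)^2
\Big(\frac{(\omega^2)}2\Big)^{k-1},$$
and therefore
$$\frac{\int_Z\delta^2\tilde\omega^{2k-2}}{\int_Z\tilde\omega^{2k}}
=-\frac{\sum_vc_v^2|\rho_v|^4}{k(2k-1)(\omega^2)}.$$
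On the other hand, $\int_Z(\tilde\omega+t\delta)^{2k}=c\,((\omega^2)-2Nt^2)^k$
by (\ref{fujiki}). So the same quotient equals $-2N/((2k-1)(\omega^2))$.\qed

\begin{proposition}\label{CS}---
For any configuration of fat points, $\sum_vc_v^2|\rho_v|^4\leq2Nk$. If equality
holds, then for every wall $v$ there is a number $\kappa_v>0$ such that
\begin{equation}\label{balance}
\sum_{j\sim i,\ j\ne i}\frac{m_{jr}}{a_i-a_j}=\kappa_va_i
\qquad\text{for all $i$ and all $r<h_i$.}
\end{equation}
\end{proposition}

\prf Fix $v$ and denote the left hand side of (\ref{balance}) by $f_{ir}$. We
claim that
$$\sum_{i,r}m_{ir}a_i^2=|\rho_v|^{-2},\qquad
\sum_{i,r}m_{ir}a_if_{ir}=c_v,\qquad
\sum_{i,r}m_{ir}f_{ir}^2=2\sum_{i<j,\ i\sim j}\frac{l_il_j}{(a_i-a_j)^2}.$$
The first identity is (\ref{trace}). The second follows by combining the terms
$(i,j)$ and $(j,i)$. In the third, the terms with three distinct indices cancel,
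because
$$\frac1{(x-y)(x-z)}+\frac1{(y-x)(y-z)}+\frac1{(z-x)(z-y)}=0 .$$
What remains for a pair $i<j$ is
$(a_i-a_j)^{-2}\sum_rm_{ir}m_{jr}(m_{ir}+m_{jr})$. With $l(h)=h(h+1)/2$ one has
$$hh'(h+h')=2l(h)l(h')-2l(h-1)l(h'-1),$$
so the sum over $r$ telescopes to $2l_il_j$. This proves the claim.

The Cauchy--Schwarz inequality with weights $m_{ir}$ now gives
$$c_v^2|\rho_v|^4\leq2\sum_{i<j,\ i\sim j}l_il_j\frac{|\rho_v|^2}{(a_i-a_j)^2},$$
with equality only if (\ref{balance}) holds. Sum over all walls. A pair with
$\lambda_i-\lambda_j=b\rho\neq0$ occurs for $b^4$ walls and contributes
$2l_il_jb^2|\rho|^2=2l_il_j|\lambda_i-\lambda_j|^2$. By (\ref{trace}) the total
is $2N\sum l_i|\lambda_i|^2=2Nk$.\qed

For reduced points, (\ref{balance}) is Stieltjes' system of equations for the
zeros of the Hermite polynomials \cite[Sect.\ 6.7]{Sz}. The cancellation of the
triple terms is the one familiar from the Calogero--Moser system.

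\section{Generalized Kummer Manifolds}\label{classification}

At a single wall, (\ref{balance}) has many real solutions. Imposing it at all
walls simultaneously leaves very few. In the next three lemmas we consider a
configuration of fat points that satisfies (\ref{balance}) at every wall.

\begin{lemma}\label{classes}---
If $\lambda_i\ne0$, then $h_i=1$. The numbers $a_i$ in a class at a wall $v$ form
one of the sets $\{0\}$, $\{-a,a\}$, $\{-a,0,a\}$ with $a>0$. In the last two
cases
\begin{equation}\label{odd}
2\kappa_va^2=2h+1,
\end{equation}
where $h$ is the order of the middle point, and $h=0$ if there is none.
\end{lemma}

\prf Fix a direction $\rho$ and a line parallel to it in $M_\R^\vee$. Let $L$ be
the set of indices whose slopes lie on this line. Add up (\ref{balance}) over
all walls of direction $\rho$. Two indices $i,j\in L$ with $a_i\neq a_j$ are
equivalent at exactly $(a_i-a_j)^4$ of these walls. With
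$\kappa=\sum\kappa_v>0$ we get
\begin{equation}\label{cubic}
\sum_{j\in L}m_{jr}(a_i-a_j)^3=\kappa a_i\qquad(i\in L,\ r<h_i).
\end{equation}

Let $i\in L$ with $h_i\geq2$. Subtracting the equations for $r=0$ and $r=1$
gives $\sum_{j\in L}(a_i-a_j)^3=0$. The function
$a\mapsto\sum_{j\in L}(a-a_j)^3$ is strictly increasing, so all $j\in L$ with
$h_j\geq2$ have $a_j=a_i$. The equation for $r=1$ then reads $0=\kappa a_i$.
Thus $\lambda_i$ is orthogonal to every direction, and $\lambda_i=0$.

By (\ref{cubic}) for $r=0$, the $a_i$ with $i\in L$ are roots of one cubic
polynomial. So a class has at most three elements. Multiplying (\ref{balance})
for $r=0$ by $h_i$ and summing over a class gives $\sum h_ia_i=0$. Recall that
$a_i\ne0$ implies $h_i=1$. This settles classes with one or two elements.

For a class with $a_1<a_2<a_3$ we have $a_1<0<a_3$. Hence $h_1=h_3=1$ and
$a_1+a_3=-h_2a_2$. Equation (\ref{balance}) for the middle point becomes
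$$\frac{(2+h_2)\,a_2}{(a_2-a_1)(a_2-a_3)}=\kappa_va_2 .$$
The denominator is negative, so $a_2=0$ and $a_1=-a_3$. Finally, (\ref{odd}) is
(\ref{balance}) for the point with $a_i=a$.\qed

\begin{lemma}\label{slopes}---
The set $\Lambda$ of non-zero slopes is either
\begin{itemize}
\item[{\rm(A)}] the set of the $k+1\geq3$ vertices of a regular simplex, and then
$0$ is not a slope, or
\item[{\rm(B)}] a set $\{\pm e_1,\dots,\pm e_k\}$ with pairwise orthogonal $e_j$.
\end{itemize}
\end{lemma}

\prf For a direction $\rho$, let $s_\rho$ be the orthogonal reflection in
$\rho^\perp$. By Lemma \ref{classes} the set of slopes is invariant under all
$s_\rho$. Let $\Lambda'$ be the set of slopes of maximal length. Its sum is
fixed by all $s_\rho$, hence zero.

Any two different slopes occur in a common class at some wall. If
$\lambda\in\Lambda'$ and $\mu$ is a shorter slope, then $\mu$ is the middle point
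of that class, so $\sca{\mu}{\lambda-\mu}=0$. Summing over $\lambda\in\Lambda'$
gives $\mu=0$. Therefore $\Lambda=\Lambda'$. It also follows that the slopes in a
class with three elements are $-\lambda,0,\lambda$ for some $\lambda$, and that
any two elements of $\Lambda$ are exchanged by some $s_\rho$. Rescale the scalar
product so that $\Lambda$ consists of unit vectors.

\smallskip
{\it Suppose first that $\Lambda$ contains a pair $\pm\lambda$.} Then
$\Lambda=-\Lambda$ by transitivity. Assume that some $\mu\in\Lambda$ has
$0<y:=|\sca{\lambda}{\mu}|<1$. At a wall whose direction is parallel to
$\lambda$, a class containing the slope $\mu$ has two elements. So (\ref{odd})
shows that $y^{-2}$ is an odd integer and does not depend on $\mu$. By
transitivity, all scalar products of elements of $\Lambda$ lie in
$\{0,\pm y,\pm1\}$. One of them is $\sca{\mu}{s_\lambda\mu}=1-2y^2$. This forces
$y^{-2}\in\{2,4\}$, a contradiction. We are in case (B).

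\smallskip
{\it Suppose now that $\Lambda$ contains no such pair.} Then no class has three
elements, and $0$ is not a slope. By (\ref{odd}), for $\lambda\neq\lambda'$ and
$\mu$ in $\Lambda$,
\begin{equation}\label{minuscule}
\sca{\mu}{\lambda-\lambda'}\in\{0,\ \pm(1-\sca{\lambda}{\lambda'})\}.
\end{equation}
Let $z>-1$ be the smallest scalar product of two elements of $\Lambda$. Call a
pair \emph{extreme} if its scalar product is $z$. Let $\{\lambda,\lambda'\}$ be
extreme and let $\mu$ be a third element. Then
$\sca\mu\lambda=\sca\mu{\lambda'}$, for otherwise (\ref{minuscule}) would make
one of these numbers at least $1$.

Assume $y:=\sca\mu\lambda>z$. Applying (\ref{minuscule}) to
$\sca{\lambda'}{\lambda-\mu}=z-y<0$ gives $y=(1+z)/2$, and
$$\mu':=s_{\lambda-\mu}(\lambda')=\lambda+\lambda'-\mu\in\Lambda .$$
If some $\zeta\ne\lambda,\lambda'$ had $\sca\zeta\lambda=z$, then
$\{\zeta,\lambda\}$ would be extreme. This would give $\sca\zeta\mu=y$ and
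$\sca\zeta{\mu'}=2z-y<z$, which is impossible. So the argument for $\mu$ applies
to every $\zeta\ne\lambda,\lambda'$. Hence
$\sca\zeta{\lambda+\lambda'}=1+z>0$ for all $\zeta\in\Lambda$, although the sum
of $\Lambda$ is zero. This contradiction shows that $\sca\mu\lambda=z$ for every
third element $\mu$. It follows that all pairs are extreme, so $\Lambda$ is a
regular simplex. It has sum zero and spans $M^\vee_\R$, hence has $k+1$
vertices.\qed

\begin{lemma}\label{component}---
The image $Z$ of the configuration is one of the components of fixed loci
described in \ref{exA} and \ref{exB}.
\end{lemma}

\prf For $\lambda\in\Lambda$ put $S_\lambda=\{t_i\mid\lambda_i=\lambda\}$. Let
$i,j$ have different slopes $\lambda,\mu\in\Lambda$, and choose a wall on which
$p_i=p_j$. By Lemma \ref{classes}, on this wall every point of slope $\lambda$
coincides with one of slope $\mu$, and conversely. Therefore
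$S_\lambda-t_i=S_\mu-t_j$. As $i$ and $j$ are arbitrary, the set
$G=S_\lambda-t_i$ depends neither on $\lambda$ nor on $i$. So $G$ is a finite
subgroup of $A$, and every $S_\lambda$ is a coset of $G$.

In case (A), $\varphi(x)$ is a union of $k+1$ orbits of $G$. The subvariety $Z$
lies in the component of \ref{exA} and has the same dimension, so the two are
equal.

In case (B), write $S_{e_j}=u_j+G$ and $S_{-e_j}=u_j'+G$, and put $u=u_1+u_1'$.
For $j\neq1$, take a wall on which $e_1(x)+u_1=e_j(x)+u_j$. On this wall
$-e_1(x)+u_1'$ coincides with a point of slope $-e_j$. Hence
$u_j+u_j'\in u+G$. So the points of non-zero slope form $k$ free orbits of the
group $\Gamma$ generated by $G$ and $z\mapsto u-z$.

Now let $\lambda_i=0$, and take a wall on which $e_1(x)+u_1=t_i$. The class of
$i$ also contains a point of slope $-e_1$, so $2t_i\in u+G$. Thus $t_i$ has a
non-trivial stabilizer in $\Gamma$. At the same wall, for each $g\in G$ the point
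$e_1(x)+u_1+g$ has the same number $a$ as $e_1(x)+u_1$. By (\ref{odd}) its class
has a middle point of order $h_i$, and this point lies at $t_i+g$. Therefore
$\varphi(x)$ is $\Gamma$-invariant and has the shape required in \ref{exB}.
Again $Z$ equals that component for reasons of dimension.\qed

\begin{theorem}\label{kummer}---
Let $X$ be of type $\Kum_n$, $n\geq2$. A subvariety $Z\subset X$ is absolutely
trianalytic if and only if it is a connected component of $X^\Gamma$ for a
subgroup $\Gamma\subset\Aut_0(X)$. Such a $Z$ is an irreducible symplectic
manifold, either of type $\Kum_k$ with $k+1$ dividing $n+1$, or of type
$K3^{[k]}$ with $2k\leq n+1$. If $X$ is general, these finitely many
submanifolds are all its subvarieties.
\end{theorem}

\prf By Proposition \ref{transport}, a component of $X^\Gamma$ of positive
dimension corresponds to a subvariety of a general deformation. It is therefore
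absolutely trianalytic.

For the converse we may assume $X=K_n(A)$ with $A$ as in Sect.\ \ref{moving},
again by Proposition \ref{transport}. We use descending induction on $\dim Z$,
starting with $Z=X$. By Lemmas \ref{image} and \ref{fat} and the induction
hypothesis, $Z$ is the image of a configuration of fat points. By Lemma
\ref{equality} and Proposition \ref{CS}, the configuration satisfies
(\ref{balance}). Now apply Lemma \ref{component}. The conditions on $k$ follow by
counting lengths in \ref{exA} and \ref{exB}. The last assertion is
\ref{at}.\qed

For example, take $n=2$. The only proper subvarieties of $K$ that the proof
leaves are the closures of $\{\{p+x,\,p-x,\,p\}\mid x\in A\}$ with $3p=0$. So the
$81$ K3 surfaces studied in \cite{HT} are the only proper subvarieties of a
general fourfold of Kummer type.

\section{O'Grady's Manifolds}\label{ogrady}

Here the torus quotient of the previous sections is replaced by O'Grady's
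singular moduli spaces. We first deform them until their singular loci have
almost no subvarieties.

\para\label{model}Each of the types OG10 and OG6 contains a manifold obtained by
blowing up the reduced singular locus $\Sigma_0$ of a projective symplectic
variety $Y_0$. It has the following properties (see \cite{LS,MRS,PR,R}).
\begin{itemize}
\item[{\it i)}] The exceptional divisor $E$ is irreducible, $q(E)<0$, and
$H^2(Y_0,\Q)=E^\perp$.
\item[{\it ii)}] $\Sigma_0$ is the quotient of a manifold $P_0$ by an involution.
For OG10, $P_0=F\times F$ with $F$ of type $K3^{[2]}$, and the involution
exchanges the factors. For OG6, $P_0$ is an abelian fourfold and the involution
is $-1$. Let $\Omega_0\subset\Sigma_0$ be the image of the fixed locus.
\item[{\it iii)}] Let $V$ be a symplectic vector space of dimension four and let
$C\subset\mathfrak{sp}(V)=\Sym^2V$ be the cone of elements of square zero. It is
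normal of dimension six, and its singular locus is the Veronese cone $V/\pm1$.
Near each point of $\Omega_0$, the variety $Y_0$ is the product of an open subset
of $\Omega_0$ and a neighbourhood of $0\in C$. The blow-up $\tilde C$ of $C$
along $V/\pm1$ is smooth, and its fibre over $0$ is a smooth three-dimensional
quadric $Q$.
\end{itemize}

The local Torelli theorem holds for locally trivial deformations of $Y_0$
\cite{BL}. So there is an arbitrarily small such deformation $Y$ for which
$H:=H^2(Y,\Q)$ is general. Its rank is $23$ for OG10 and $7$ for OG6. The blow-up
$\pi:X\to Y$ of the singular locus $\Sigma$ is a deformation of the original
manifold, and {\it i)} and {\it iii)} continue to hold. The double cover deforms
to a double cover $P\to\Sigma$ branched along $\Omega$, where $P$ is a small
deformation of $P_0$. By Proposition \ref{transport} it suffices to study this
particular $X$.

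\begin{lemma}\label{sigma}---
For OG6, the variety $\Sigma$ has no proper subvarieties. For OG10, the manifold
$\Omega$ is general of type $K3^{[2]}$, and $\Sigma=\Sym^2\Omega$. The proper
subvarieties of $\Sigma$ are the diagonal $\Omega$ and the sets
$\{p+x\mid x\in\Omega\}$ for $p\in\Omega$. All of them are isomorphic to
$\Omega$ and meet the diagonal.
\end{lemma}

\prf The pull-back $H\to H^2(P,\Q)$ is a morphism of Hodge structures. The real
span of its image contains a K\"ahler class, namely the $(1,1)$-part of the
parallel transport of an ample class on $Y_0$.

For OG6, $P$ is a torus. Let $W\subset P$ be a proper subvariety of dimension
$d$. The polynomial $\int_W\beta^d$ on $H$ is a non-zero Hodge class, hence a
multiple of a power of $q$. So $d=2$, and $H$ injects into the second cohomology
of a resolution of $W$. In particular $P$ has no curves. By
\ref{quoted}\,{\it ii)}, $W$ is a translate of a subtorus. But then
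$b_2(W)=6<7$.

For OG10, the small deformation $P$ of $F\times F$ is again a product, and the
involution exchanges its factors. Hence $P=\Omega\times\Omega$. The restriction
$H\to H^2(\Omega,\Q)$ is non-zero. As $H$ is irreducible and both ranks are $23$,
it is an isomorphism. So $\Omega$ is general. It has no proper subvarieties, for
by \ref{normal} these would give symplectic surfaces with $b_2\geq23$.

A proper subvariety of $\Omega\times\Omega$ is therefore either a fibre of a
projection, or finite over both factors. In the second case its normalization is
\'etale over both factors, because $\Omega$ has no divisors. So it is the graph of
an automorphism. By \ref{general} this automorphism acts on $H^2$ as a scalar,
hence trivially. It is the identity, since $\Aut_0$ is trivial for type
$K3^{[2]}$ \cite{Be2}.\qed

\para\label{dimensions}Let $Z\subset X$ be a proper absolutely trianalytic
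subvariety of dimension $2k$, and put $\bar Z=\pi(Z)$. For $\alpha\in H$ with
$q(\alpha)\ne0$, equation (\ref{fujiki}) gives
$$\int_Z\alpha^{2k}\ne0\qquad\text{and}\qquad\int_ZE^2\alpha^{2k-2}\neq0 .$$
Since $\alpha$ is pulled back from $Y$, it follows that $\dim\bar Z=2k$. If
$Z\not\subset E$, it also follows that $\bar Z\cap\Sigma=\pi(Z\cap E)$ is
non-empty of dimension $2k-2$ or $2k-1$.

\begin{lemma}\label{notsigma}---
One has $\bar Z\ne\Sigma$.
\end{lemma}

\prf Otherwise $f=\pi\circ\nu:\tilde Z\to\Sigma$ is surjective and generically
finite, and $Z$ has codimension two. Then $Z$ meets each quadric $\pi^{-1}(x)$,
$x\in\Omega$, in dimension at least one. So $f$ is not finite.

Let $W$ be the normalization of a component of $\tilde Z\times_\Sigma P$ that
dominates $\tilde Z$, with projections $u:W\to\tilde Z$ and $w:W\to P$. The
holomorphic volume form $\theta$ of $P$ is invariant under the involution. Hence
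$w^*\theta=u^*\theta'$ for a non-zero holomorphic form $\theta'$ of top degree on
$\tilde Z$. As $\tilde Z$ is symplectic, $\theta'$ has no zeros.

Suppose that $u$, which has degree at most two, is ramified along a divisor.
Then $u^*\theta'$ vanishes there to order one. But $w$ maps this divisor into the
fixed locus, which has codimension four, so $w^*\theta$ vanishes there to order
at least three. Hence $u$ is \'etale in codimension one, and so \'etale. Then $W$
is smooth and $w^*\theta$ has no zeros. So $w$ is \'etale and $f$ is finite, a
contradiction.\qed

\begin{theorem}\label{og6}---
The normalization of a proper absolutely trianalytic subvariety of a manifold of
type OG6 is a K3 surface.
\end{theorem}

\prf Suppose $\dim Z=4$. If $Z\subset E$, then $\bar Z=\Sigma$, which contradicts
Lemma \ref{notsigma}. If $Z\not\subset E$, then $\Sigma$ has a subvariety of
dimension two or three by \ref{dimensions}, which contradicts Lemma \ref{sigma}.
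So $\tilde Z$ is a symplectic K\"ahler surface. It is not a torus, since
$b_2(\tilde Z)\geq8$.\qed

\begin{theorem}\label{og10}---
A manifold of type OG10 has no proper absolutely trianalytic subvarieties. In
particular, a general one has no proper subvarieties.
\end{theorem}

\prf Let $Z$ be as in \ref{dimensions}. Since $b_2(\tilde Z)\geq24$, we have
$k\geq2$.

If $Z\subset E$, then $\bar Z\cong\Omega$ by Lemmas \ref{sigma} and
\ref{notsigma}. The generically finite map $\tilde Z\to\Omega$ is \'etale, because
both canonical bundles are trivial. So it is an isomorphism, contradicting
$b_2(\Omega)=23$. Hence $Z\not\subset E$. By \ref{dimensions} and Lemma
\ref{sigma}, $k=3$ and $\bar Z$ meets $\Omega$. The intersection
$\bar Z\cap\Omega$ is either all of $\Omega$ or finite.

\smallskip
{\it The case $\Omega\subset\bar Z$.} By \ref{model}\,{\it iii)}, the conormal
sheaf of $\Omega$ in $Y$ equals its conormal sheaf in $\Sigma=\Sym^2\Omega$,
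because the Veronese cone spans $\Sym^2V$. The latter sheaf is
$\Sym^2T_\Omega^\vee$. So the projectivized normal cone of $\Omega$ in $\bar Z$
lies in the bundle of lines in $\Sym^2T_\Omega$. Its fibre over a general point
$x\in\Omega$ is a curve.

Each graded piece of the ideal of this cone is a coherent subsheaf of a tensor
bundle on $\Omega$. Since $\operatorname{Pic}(\Omega)=0$, the determinant of its
saturation is generated by a holomorphic tensor. By Bochner's theorem this tensor
is parallel for a Ricci-flat metric. The curve in $\PP(\Sym^2T_x\Omega)$ is
therefore invariant under the holonomy group, and so under its Zariski closure
$\mathrm{Sp}(4,\C)$. But the only closed orbit of this group in
$\PP(\Sym^2\C^4)$ is the Veronese threefold. This is a contradiction.

\smallskip
{\it The case that $\bar Z\cap\Omega$ is finite.} The submanifold
$\pi^{-1}(\Omega)\subset X$ has codimension three. Its preimage in $\tilde Z$ is
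non-empty, so it has a component $Q'$ of dimension at least three. This component
maps onto a single quadric $Q=\pi^{-1}(x)$. As $\nu$ is an immersion and $Q$ is
simply connected, $\nu:Q'\to Q$ is an isomorphism.

Near $Q$, write $X$ as a product of an open set $U\subset\Omega$ and an open
subset of $\tilde C$. The restriction of $\sigma$ to $U\times Q$ is pulled back
from $U$, since $Q$ has no holomorphic forms of degree one or two. Hence $T_Q$ is
isotropic and orthogonal to $T_U$. In particular, $Q'$ is Lagrangian in the
symplectic sixfold $\tilde Z$. A tangent vector of $\tilde Z$ along $Q'$ that lies
in $T_U$ is orthogonal to $T_{Q'}$. It therefore lies in $T_Q\cap T_U=0$.

Consequently, the projection to $\tilde C$ maps a neighbourhood of $Q'$ in
$\tilde Z$ isomorphically onto a neighbourhood of $Q$. The projection to $U$ then
gives a holomorphic map on this neighbourhood of $Q$. Since $C$ is normal, it
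descends to a map of germs $\psi:(C,0)\to U$. The variety $\bar Z$ contains the
graph of $\psi$. So $\bar Z\cap\Sigma$ contains the graph of $\psi$ over
$V/\pm1$, which is an irreducible singular germ of dimension four. By Lemma
\ref{sigma}, however, $\bar Z\cap\Sigma$ is a finite union of points and smooth
fourfolds. This contradiction completes the proof.\qed

Together with Verbitsky's theorem for type $K3^{[n]}$ \cite{V98}, Theorems
\ref{kummer}, \ref{og6} and \ref{og10} give:

\begin{corollary}\label{nonew}---
Let $X$ be of type $K3^{[n]}$, $\Kum_n$, OG6 or OG10, and let $Z\subset X$ be a
proper absolutely trianalytic subvariety, for instance any proper subvariety if
$X$ is general. Then the normalization of $Z$ is irreducible symplectic of type
$K3^{[k]}$ or $\Kum_k$.\qed
\end{corollary}

\section{Further Remarks}\label{remarks}

For the types $K3^{[n]}$, $\Kum_n$ and OG10, every absolutely trianalytic
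subvariety is now known to be a component of a fixed locus. For OG6 one has
$\Aut_0\cong(\Z/2\Z)^8$, and some of its elements fix sixteen K3 surfaces
\cite{MW}. The argument of Sect.\ \ref{ogrady} gives no information about the
points of $\Sigma$ through which a surface $\bar Z$ passes, so it does not decide
the following.

\medskip\noindent{\bf Question} --- Is every absolutely trianalytic surface in a
manifold of type OG6 fixed pointwise by a non-trivial element of $\Aut_0$?

\medskip
Our notion of a general manifold is more restrictive than
$\operatorname{Pic}(X)=0$. If $H^2(X,\Q)$ has non-trivial Hodge endomorphisms,
then \ref{general} no longer yields (\ref{fujiki}), even when there are no
non-trivial line bundles.

\medskip\noindent{\bf Question} --- If $\operatorname{Pic}(X)=0$, is every
subvariety of $X$ absolutely trianalytic?

\end{document}
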